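\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cV{{\mathcal V}}
\def\bbR{{\mathbb R}}
\def\bbT{{\mathbb T}}
\def\bbZ{{\mathbb Z}}
\def\fh{{\mathfrak h}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}

\title{Reconstruction for Twisted Group Doubles,\\ by Lattice Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short direct proof of the theorem of Evans and Gannon that every twisted Drinfeld double of
a finite group $G$ is the representation category of a completely rational conformal net. We write down
an action of $G$ on the net of an even self-dual lattice, with any prescribed 3-cocycle as its twist, and
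take fixed points. The proof uses no local extensions, module categories or permutation orbifolds. The
lattice depends only on $G$, and has rank at most $16|G|^3$. For solvable $G$, the same construction
gives a completely rational vertex operator algebra.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Tannaka--Krein duality recovers a finite group from its category of representations, and Deligne's form
of it tells us which categories arise. The corresponding question in chiral conformal field theory is
much less understood. The representations of a completely rational conformal net $\cA$ form a unitary
modular tensor category $\Rep(\cA)$ \cite{KLM}, and the \textit{reconstruction} problem asks whether all
such categories are obtained in this way. There is a parallel problem for vertex operator algebras
(VOAs).

This paper concerns the twisted doubles $\cD_\omega(G)$, where $G$ is a finite group and
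$\omega\in Z^3(G;\bbT)$. When $G$ acts on a net with trivial representation theory, the fixed points have
category $\cD_\omega(G)$ for some class $[\omega]$, called the \textit{twist} or \textit{anomaly} of the
action. The difficulty is to prescribe that class. Evans and Gannon proved that every $\cD_\omega(G)$ is
realised by a net, and also by a VOA when $G$ is solvable (\cite{EG}, Theorems 3 and 4(b)).

Their proof has three stages. They first realise the untwisted doubles, by determining the twist of
permutation orbifolds from the cohomology of the symmetric groups. They then pass to a finite extension
$\widetilde G$ of $G$ on which $\omega$ becomes a coboundary. Finally they locate $\cD_\omega(G)$ among
the local extensions of a $\widetilde G$-orbifold, using their description of those extensions and an
exact sequence of Jones. They also record a variant due to Ostrik, which handles the last stage with the
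\'etale algebra of a surjective tensor functor. That variant is the shortest proof we know of in the
literature. Its first stage could be bypassed by taking tensor powers, since the realised twists form a
group \cite{DNR}, but the auxiliary group and the theory of local extensions would remain.

Our proof (Theorem 1) has none of these stages. It quotes only the orbifold theorem just mentioned and
the construction of lattice nets. The idea is as follows. The net of a lattice $L$ contains a local
unitary of each charge $x\in L$, namely a loop with winding number $x$. Shifting an action of $G$ by
elements of the torus brings such unitaries, with charges $\xi(h,k)$, into the formula for its twist.
Changing the action further by characters $\chi_g$ of $L$ multiplies them by $\chi_g(\xi(h,k))$. Every
3-cocycle has this form, for a tautological reason. So $[\omega]$ is an alternating product of the twists
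of four actions, and none of the four needs to be computed. Twists have finite order and multiply under
tensor products, so $[\omega]$ is itself a twist. The same calculation works for VOAs (Theorem 2).

The conclusion is a little stronger than that of \cite{EG}, since the net is an explicit orbifold of a
lattice net. Dong, Ng and Ren \cite{DNR} had obtained such orbifolds for VOAs when $\cD_\omega(G)$ is
pointed. The closest calculation to ours is that of Bischoff and Karmakar \cite{BK}, who find the anomaly
of the torus itself acting on a lattice net. The solitons used there and here go back to \cite{BMT}.
Tensoring actions in order to change their twist appears in \cite{Bis,DNR}. Our two algebraic
ingredients are also old. Claim 1 is the cup product reduction of Eilenberg and Mac Lane \cite{EM} (see
\cite{Tac} for cup product anomalies in physics), and Claim 2 is a lattice version of Zarhin's
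four-squares trick \cite{Zar}. What we believe to be new is the identity \eqref{polar} for groups which
move the lattice, and its use for reconstruction.

Section 2 collects what we quote about orbifolds and lattices. The theorems, the construction and two
examples are in section 3, and the proofs are in section 4.

\section{Orbifolds and lattices}

\subsection{Solitons and the twist}

Throughout, $G$ is a finite group of order $n$ and $\bbT$ is the unit circle. A 3-cocycle satisfies
\begin{equation}\label{coc}
\omega(g,h,k)\,\omega(g,hk,l)\,\omega(h,k,l)=\omega(gh,k,l)\,\omega(g,h,kl)\,.
\end{equation}
We take $\omega$ to be normalised, i.e.\ equal to 1 when any argument is 1. Recall that $n$ annihilates
$H^3(G;\bbT)$. The category $\cD_\omega(G)$ is the centre of the category of $G$-graded vector spaces with
associator $\omega$.

A net $\cA$ is \textit{holomorphic} if it is completely rational and $\Rep(\cA)$ is trivial. Remove a
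point from the circle, identify the rest with $\bbR$, and let $\cA_\infty$ be the union of the algebras
$\cA(I)$ over bounded intervals $I$. Let $\gamma$ be an automorphism of $\cA$ and $J$ a bounded interval.
A \textit{$\gamma$-soliton localised in $J$} is an automorphism $\rho$ of $\cA_\infty$ which equals the
identity on $\cA(I)$ for $I$ to the left of $J$, and equals $\gamma$ on $\cA(I)$ for $I$ to the right of
$J$. We also require $\rho$ to be transportable: it can be localised in any other interval by composing
with an inner automorphism. Composing solitons for $\gamma_1$ and $\gamma_2$ gives one for
$\gamma_1\gamma_2$.

\medskip\noindent\textbf{Proposition 1.} (\cite{Xu,Mug1,Mug2}; see section 1 of \cite{Bis} for this
formulation) \textit{Let $\gamma$ be a faithful action of $G$ on a holomorphic net $\cA$, and let $J$ be a
bounded interval.}

\smallskip\noindent\textbf{(a)} \textit{For each $g$ there is a $\gamma_g$-soliton $\rho_g$ localised in
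$J$, unique up to conjugation by a unitary of $\cA(J)$. Hence there are unitaries $u_{g,h}\in\cA(J)$ and
scalars $\Omega(g,h,k)$ with
\begin{equation}\label{twist}
\rho_g\rho_h=\Ad(u_{g,h})\,\rho_{gh}\,,\qquad
\rho_g(u_{h,k})\,u_{g,hk}=\Omega(g,h,k)\,u_{g,h}\,u_{gh,k}\,.
\end{equation}
The function $\Omega$ is a 3-cocycle, and its class $\tw(\gamma)$ depends only on $\gamma$.}

\smallskip\noindent\textbf{(b)} \textit{The fixed-point net $\cA^G$ is completely rational, and
$\Rep(\cA^G)$ is braided equivalent to $\cD_\Omega(G)$.}\medskip

Some conventions replace $\Omega$ by its inverse. This is harmless, as we will realise every class.
Tensoring the solitons and the unitaries of two actions shows that the diagonal action on a tensor
product of nets has
\begin{equation}\label{mult}
\tw(\gamma\otimes\tilde\gamma)=\tw(\gamma)\,\tw(\tilde\gamma)\,.
\end{equation}

\subsection{Lattice nets}

Let $L$ be an even positive-definite lattice, and write $\fh=L\otimes\bbR$. Choose an integer-valued
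bilinear form $B$ on $L$ with $\langle x,y\rangle=B(x,y)+B(y,x)$. The vacuum Hilbert space is
$\cF\otimes\ell^2(L)$, where $\cF$ is the Fock space of $\fh$-valued currents and $\ell^2(L)$ has basis
$e^x$. A smooth loop $f:S^1\to\fh/L$ can be written $f=\frac{\theta}{2\pi}\Delta_f+f_0+f_1$, where
$\Delta_f\in L$ is its winding number, $f_0$ is constant, and $f_1:S^1\to\fh$ has mean zero. Up to a phase,
define the unitary $W(f)$ by
\begin{equation}\label{Wf}
W(f)(\zeta\otimes e^x)=(-1)^{B(\Delta_f,x)}\,e^{-2\pi i\langle f_0,x\rangle}\,
W_\cF(f_1)\zeta\otimes e^{x+\Delta_f}\,,
\end{equation}
where $W_\cF(f_1)$ is the Weyl operator on $\cF$.

\medskip\noindent\textbf{Proposition 2.} (\cite{PS}, section 9.5; \cite{DX}, section 3) \textit{$W$ is a
projective representation of the abelian group of smooth loops. The von Neumann algebras $\cA_L(I)$
generated by the $W(f)$ with $f$ supported in $I$ form a conformal net, which is holomorphic when $L$ is
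self-dual.}\medskip

We need some automorphisms of $\cA_L$, which can be read off from \eqref{Wf}. A character $\chi$ of $L$
acts by $e^x\mapsto\chi(x)e^x$. An isometry $g$ of $L$ which preserves $B$ acts by $e^x\mapsto e^{gx}$,
and on $\cF$ by second quantisation. These unitaries fix the vacuum, and conjugation by them gives
\begin{equation}\label{auts}
\chi(W(f))=\chi(\Delta_f)\,W(f)\,,\qquad g(W(f))\in\bbT\,W(gf)\,.
\end{equation}
So if $G$ acts faithfully on $L$ preserving $B$, then $\mathrm{Hom}(L,\bbT)\rtimes G$ acts faithfully on
$\cA_L$. A constant loop $\lambda\in\fh$ acts as a character, and we write $s(\lambda)=\Ad W(\lambda)$.
The map $s$ is a homomorphism, it is trivial on $L$, and $g\,s(\lambda)\,g^{-1}=s(g\lambda)$.

\subsection{Vertex operator algebras}

This subsection is needed only for Theorem 2. A VOA is \textit{completely rational} if it is simple,
self-dual, regular, $C_2$-cofinite and of CFT-type. It is \textit{holomorphic} if moreover its category of
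modules is trivial.

\medskip\noindent\textbf{Proposition 3.} \textit{Let $\Gamma$ be a finite solvable group of automorphisms
of a holomorphic VOA $\cV$, and let $H\le\Gamma$.}

\smallskip\noindent\textbf{(a)} \cite{Miy,CM} \textit{$\cV^H$ is completely rational.}

\smallskip\noindent\textbf{(b)} (\cite{McR1}, Theorems 4.15 and 4.17) \textit{The twisted $\cV$-modules
form a braided $\Gamma$-crossed category $\cC$, on which $\Gamma$ acts by twisting the module structure.
The part $\cC_H$ with degrees in $H$ is the corresponding category for $H$. Taking $H$-invariants is a
braided equivalence from the $H$-equivariant objects of $\cC_H$ to $\Mod(\cV^H)$.}

\smallskip\noindent\textbf{(c)} (\cite{DNR}; see also section 3 of \cite{GR}) \textit{$\cC$ has one simple
object in each degree, and it is invertible. Given an embedding $\gamma:G\to\Gamma$, choose simple $R_g$ of
degree $\gamma_g$ and isomorphisms $\mu_{g,h}:R_g\otimes R_h\to R_{gh}$, and define $\Omega$ by
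\begin{equation}\label{twistV}
\mu_{g,hk}\,(1\otimes\mu_{h,k})=\Omega(g,h,k)\,\mu_{gh,k}\,(\mu_{g,h}\otimes1)\,.
\end{equation}
Then $\Mod(\cV^G)\cong\cD_\Omega(G)$, and the class $\tw(\gamma)=[\Omega]$ satisfies \eqref{mult}.}

\section{Results and examples}

\subsection{Twisted group doubles as lattice orbifolds}

\noindent\textbf{Theorem 1.} \textit{Let $G$ be any finite group, of order $n$. There is an even self-dual
positive-definite lattice $\Lambda$ of rank $16n(n^2-n+1)$ such that every class
$[\omega]\in H^3(G;\bbT)$ is the twist of a faithful action of $G$ on $\cA_\Lambda$. For that action,
$\cA_\Lambda^G$ is a completely rational conformal net with $\Rep(\cA_\Lambda^G)\cong\cD_\omega(G)$.}

\medskip\noindent\textbf{Theorem 2.} \textit{If $G$ is solvable, then every $[\omega]$ is also the twist
of a faithful action on the lattice VOA $\cV_\Lambda$. For that action, $\cV_\Lambda^G$ is completely
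rational and $\Mod(\cV_\Lambda^G)\cong\cD_\omega(G)$.}\medskip

Solvability enters only through Proposition 3(a). A recent preprint of Riesen \cite{Rie} shows that all
finite group orbifolds of such VOAs are $C_2$-cofinite, and notes the consequence for reconstruction.
Together with \cite{McR2}, this would remove the hypothesis from Theorem 2. We do not rely on it.

Here is the construction. In section 4.1 we find an even self-dual positive-definite lattice $L$, with a
faithful action of $G$ preserving $B$. It comes with vectors $\xi(g,h)\in L$ and
$\lambda_g\in\frac1nL$, and characters $\chi_g$ of $L$, such that
\begin{align}
\lambda_g+g\lambda_h&=\lambda_{gh}+\xi(g,h)\,,\label{d1}\\
\chi_g(hx)\,\chi_h(x)&=\chi_{gh}(x)\,,\label{d2}\\
\chi_g(\xi(h,k))&=\omega(g,h,k)\,.\label{d3}
\end{align}
Define automorphisms of $\cA_L$ by
\begin{equation}\label{four}
\alpha_g=g\,,\qquad\beta_g=g\chi_g\,,\qquad
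\alpha'_g=s(\lambda_g)\,\alpha_g\,,\qquad\beta'_g=s(\lambda_g)\,\beta_g\,.
\end{equation}
Equation \eqref{d2} says that $\beta$ is an action of $G$, and then \eqref{d1} shows that $\alpha'$ and
$\beta'$ are actions. All four are faithful, because $G$ is faithful on $L$. We will prove the
polarisation identity
\begin{equation}\label{polar}
\frac{\tw(\beta')}{\tw(\beta)}=[\omega]\,\frac{\tw(\alpha')}{\tw(\alpha)}\,.
\end{equation}
The action in the theorems is
\begin{equation}\label{action}
\beta'\otimes\alpha\otimes(\beta\otimes\alpha')^{\otimes(n-1)}\,,\qquad\text{with }\Lambda=L^{\oplus2n}\,.
\end{equation}

\subsection{Examples}

Suppose a generator of $\bbZ_n$ acts through the torus, by $s(\kappa)$ with $\kappa\in\frac1nL$. The
twisted sector has conformal weight $\frac12\langle\kappa,\kappa\rangle$ modulo $\frac1n\bbZ$, and up to
sign the twist is $\frac12\langle n\kappa,n\kappa\rangle$ modulo $n$. This is a quadratic function of
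$\kappa$, and \eqref{polar} reduces to its polarisation in the usual sense.

Now take $G=\bbZ_2^3$ and $\omega(g,h,k)=(-1)^{g_1h_2k_3}$, with coordinates $g_i\in\{0,1\}$. Here
$\cD_\omega(G)$ is not pointed, so the torus alone cannot produce $\omega$. Let $g$ act on $\bbZ$ by
$(-1)^{g_2+g_3}$, and put $\lambda_g=g_3/2$ and $\chi_g(x)=(-1)^{g_1x}$. Then \eqref{d1} gives
$\xi(h,k)=\pm h_2k_3$, and \eqref{d2} and \eqref{d3} hold. So in this case $\bbZ$ can replace the module
$P_0$ used below.

\section{Proofs}

\subsection{The lattice}

\noindent\textbf{Claim 1.} \textit{There is a faithful $G$-module $P$, free over $\bbZ$ of rank $n^2-n+1$
and independent of $\omega$, with $\xi(g,h)\in P$, $\lambda_g\in\frac1nP$ and characters $\chi_g$ of $P$
satisfying \eqref{d1}--\eqref{d3}.}\medskip

\noindent\textit{Proof.} Let $P_0$ be the free abelian group on symbols $\xi(h,k)$ with $h,k\ne1$, and put
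$\xi(h,1)=\xi(1,k)=0$. Define
\begin{equation}\label{act}
g\,\xi(h,k)=\xi(g,h)+\xi(gh,k)-\xi(g,hk)\,.
\end{equation}
Both sides vanish when $h$ or $k$ is 1, and $g=1$ acts trivially. Applying $g'\in G$ to the right side
gives nine terms. Six of them cancel, leaving $\xi(g'g,h)+\xi(g'gh,k)-\xi(g'g,hk)$. So \eqref{act} is an
action.

Put $\lambda_g=\frac1n\sum_k\xi(g,k)$. Averaging \eqref{act} over $k$ gives \eqref{d1}. Define $\chi_g$ by
\eqref{d3}, which is consistent because $\omega$ is normalised. Then \eqref{d2}, evaluated at
$x=\xi(k,l)$, is the cocycle condition \eqref{coc}. To make the action faithful, take
$P=P_0\oplus\bbZ G$, with each $\chi_g$ trivial on $\bbZ G$. \qquad\textit{QED to Claim 1}

\medskip\noindent\textbf{Claim 2.} \textit{Any $G$-module $P$ which is free over $\bbZ$ of finite rank $r$
is a direct summand, as a $G$-module, of an even self-dual positive-definite lattice $L$ of rank $8r$ with
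a $G$-invariant form $B$.}\medskip

\noindent\textit{Proof.} Summing over $G$, choose an invariant inner product $x\cdot y$ on $P\otimes\bbR$
which is integral on $P$. Let $P^*$ be the dual lattice, and choose an integer $m\ge1$ with
$mP^*\subseteq P$. By the four-squares theorem there is an integral quaternion of norm $4m-1$.
Multiplication by it is an integer $4\times4$ matrix $U$ with $U^tU=(4m-1)\,1$. On
$L=P^4\oplus(P^*)^4$ put
$$B\bigl((x,y),(x',y')\bigr)=x\cdot x'+x\cdot Uy'+m\,y\cdot y'\,.$$
This form is integer-valued and invariant. Its symmetrisation $\langle\ ,\ \rangle$ is therefore even, and
$$\bigl\langle(x,y),(x,y)\bigr\rangle=2\,\bigl|x+\tfrac12Uy\bigr|^2+\tfrac12\,|y|^2\,.$$
So it is positive-definite. It is the pullback of the dot product by the map
$(x,y)\mapsto\bigl(\sqrt2\,(x+\frac12Uy),\,y/\sqrt2\bigr)$, which has determinant 1. The covolumes of $P$
and $P^*$ are reciprocal, so $L$ has covolume 1 and is self-dual. \qquad\textit{QED to Claim 2}\medskip

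Apply Claim 2 to the module of Claim 1, and extend each $\chi_g$ to $L$ through the equivariant
projection $L\to P$. This gives the data of section 3.1, with $L$ of rank $8(n^2-n+1)$.

\subsection{Proof of Theorem 1}

Write $\cA=\cA_L$. Fix disjoint bounded intervals $J_1,J_2$, with $J_1$ on the left. Choose a smooth real
function $\phi$ on $\bbR$ which rises from 0 to 1, with derivative compactly supported in $J_2$. For
$\lambda\in\fh$ and $z\in\cA(I)$, put
$$\sigma_\lambda(z)=W(\lambda\psi)\,z\,W(\lambda\psi)^*\,,$$
where $\psi$ is any smooth real function on the circle which agrees with $\phi$ near the closure of $I$. By
locality the choice of $\psi$ does not matter. Since $\sigma_\lambda$ multiplies each local $W(f)$ by a
scalar, it is an automorphism of every $\cA(I)$, and so of $\cA_\infty$. It has three properties.

\begin{itemize}
\item[(i)] \textit{$\sigma_\lambda\sigma_{\lambda'}=\sigma_{\lambda+\lambda'}$, and $\sigma_\lambda$ is an
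$s(\lambda)$-soliton localised in $J_2$.} The first statement holds because $W$ is a projective
representation. For the second, take $\psi=0$ when $I$ is left of $J_2$, and $\psi=1$ when $I$ is right of
it. Replacing $\phi$ by another step $\tilde\phi$ composes $\sigma_\lambda$ with
$\Ad W(\lambda(\tilde\phi-\phi))$, so $\sigma_\lambda$ is transportable.

\item[(ii)] \textit{For $x\in L$, $\sigma_x=\Ad W(x\phi)$.} Indeed, modulo $L$ the function $x\phi$ is a
loop supported in $J_2$, and it agrees with $x\psi$ near $I$. Its winding number is $x$.

\item[(iii)] \textit{If $\rho$ is a $g\chi$-soliton localised in $J_1$, where $\chi$ is any character, then
$\rho\,\sigma_\lambda=\sigma_{g\lambda}\,\rho$.} Given $z$, take $I$ with $z,\rho(z)\in\cA(I)$, and take
$\psi$ supported in a bounded interval to the right of $J_1$. Then
$\rho(W(\lambda\psi))=g\chi(W(\lambda\psi))$, which is a multiple of $W(g\lambda\psi)$ by \eqref{auts}.
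\end{itemize}

\noindent\textbf{Claim 3.} \textit{The identity \eqref{polar} holds.}\medskip

\noindent\textit{Proof.} Fix the unitaries $v_{g,h}=W(\xi(g,h)\phi)\in\cA(J_2)$. Let $\gamma$ be either
$\alpha$ or $\beta$. By \eqref{auts} and \eqref{act}, the two sides of
\begin{equation}\label{a}
\sigma_{\lambda_g}\gamma_g(v_{h,k})\;v_{g,hk}=a_\gamma(g,h,k)\;v_{g,h}\,v_{gh,k}
\end{equation}
are multiples of the same $W(f)$, so this defines scalars $a_\gamma(g,h,k)$. The loop in $v_{h,k}$ has
winding number $\xi(h,k)$. Hence \eqref{auts} and \eqref{d3} give
$\beta_g(v_{h,k})=\omega(g,h,k)\,\alpha_g(v_{h,k})$, and so
\begin{equation}\label{key}
a_\beta=\omega\,a_\alpha\,.
\end{equation}

Now choose $\rho_g,u_{g,h},\Omega$ for $\gamma$ as in \eqref{twist}, localised in $J_1$. By (i),
$\tau_g=\sigma_{\lambda_g}\rho_g$ is a $\gamma'_g$-soliton, localised in any interval containing $J_1$ and
$J_2$. Using (iii), then \eqref{d1} and (ii), and then that $\sigma_\lambda$ fixes $\cA(J_1)$, we get
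$$\tau_g\tau_h=\sigma_{\lambda_g+g\lambda_h}\,\rho_g\rho_h
=\Ad(v_{g,h})\,\sigma_{\lambda_{gh}}\Ad(u_{g,h})\,\rho_{gh}
=\Ad(v_{g,h}u_{g,h})\,\tau_{gh}\,.$$
So the unitaries $u'_{g,h}=v_{g,h}u_{g,h}$ compute the twist of $\gamma'$. The soliton $\rho_g$ acts on
$v_{h,k}$ as $\gamma_g$. The element $\rho_g(u_{h,k})$ lies in $\cA(J_1)$ by \eqref{twist}, and $\cA(J_1)$
commutes with $\cA(J_2)$. Therefore
\begin{align*}
\tau_g(u'_{h,k})\,u'_{g,hk}
&=\bigl(\sigma_{\lambda_g}\gamma_g(v_{h,k})\,v_{g,hk}\bigr)\,\bigl(\rho_g(u_{h,k})\,u_{g,hk}\bigr)\\
&=a_\gamma(g,h,k)\,\Omega(g,h,k)\;u'_{g,h}\,u'_{gh,k}\,.
\end{align*}
Thus $a_\gamma$ is a cocycle and $\tw(\gamma')=[a_\gamma]\tw(\gamma)$. Together with \eqref{key}, this is
\eqref{polar}. \qquad\textit{QED to Claim 3}\medskip

The action \eqref{action} on $\cA_L^{\otimes2n}=\cA_\Lambda$ is faithful. Since $n$ annihilates
$H^3(G;\bbT)$, \eqref{mult} and \eqref{polar} show that its twist is
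$$\tw(\beta')\,\tw(\alpha)\,\tw(\beta)^{-1}\tw(\alpha')^{-1}=[\omega]\,.$$
Proposition 1(b) now gives Theorem 1.

\subsection{Proof of Theorem 2}

We repeat the proof of Claim 3, with the crossed braiding in place of the two intervals.

Within its class, we may choose $\omega$ to take values in the $n$th roots of 1. Then each $\chi_g$ lies in
the group $S$ of characters of $L/nL$. The solvable group $\Gamma=S\rtimes G$ acts on the holomorphic VOA
$\cV_L$ by the formulas of section 2.2. Let $\cC$ be as in Proposition 3. By \cite{Gal} we may assume it is
strict. Write $c_{X,Y}:X\otimes Y\to{}^{\deg X}Y\otimes X$ for its crossed braiding.

An $S$-equivariant object $Y$ comes with isomorphisms $\pi_t:{}^tY\to Y$ for $t\in S$, satisfying
$\pi_{tt'}=\pi_t\circ{}^t\pi_{t'}$. For $g\in G$, the object ${}^gY$ is equivariant through the maps
${}^g\pi_{g^{-1}tg}$. Now $\cV_L^S=\cV_{nL}$. Its simple modules are the $\cV_{\lambda+nL}$ with
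$\lambda\in\frac1nL$, and their fusion is addition \cite{Don,DL}. Let $Z_\lambda$ be the equivariant object
of $\cC_S$ whose invariants are $\cV_{\lambda+nL}$. By Proposition 3(b), as equivariant objects,
$$Z_\lambda\otimes Z_{\lambda'}\cong Z_{\lambda+\lambda'}\,,\qquad{}^gZ_\lambda\cong Z_{g\lambda}\,,$$
and for $x\in L$, $Z_x$ is the unit object with $\pi_t=t(x)^{-1}$. In particular $Z_\lambda$ is invertible,
hence simple in $\cC$. We now let $s(\lambda)\in S$ denote its degree. This is again a $G$-equivariant
homomorphism which is trivial on $L$, so \eqref{four} defines four embeddings $G\to\Gamma$.

Put $Y_g=Z_{\lambda_g}$. By \eqref{d1}, $Y_g\otimes{}^gY_h\cong Z_{\xi(g,h)}\otimes Y_{gh}$ equivariantly. So
there are isomorphisms $v_{g,h}:Y_g\otimes{}^gY_h\to Y_{gh}$ in $\cC$ with
\begin{equation}\label{charge}
\pi_t\circ{}^tv_{g,h}=t(\xi(g,h))\;v_{g,h}\circ\pi_t\,.
\end{equation}
For equivariant $Y$, write $\eta_g^Y={}^g\pi_{\chi_g}:{}^{\beta_g}Y\to{}^gY$. For $\gamma=\alpha,\beta$ define
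$w_{g,h}:Y_g\otimes{}^{\gamma_g}Y_h\to Y_{gh}$ to be $v_{g,h}$ and $v_{g,h}(1\otimes\eta_g^{Y_h})$
respectively. Define scalars $a_\gamma$ by
\begin{equation}\label{aV}
w_{g,hk}\,(1\otimes{}^{\gamma_g}w_{h,k})=a_\gamma(g,h,k)\;w_{gh,k}\,(w_{g,h}\otimes1)\,.
\end{equation}

We first check \eqref{key}. Equations \eqref{charge} and \eqref{d3} give the first identity below, and
\eqref{d2} gives the second:
$$\eta_g^{Y_{hk}}\circ{}^{\beta_g}v_{h,k}
=\omega(g,h,k)\;{}^gv_{h,k}\circ\bigl(\eta_g^{Y_h}\otimes\eta_g^{{}^hY_k}\bigr)\,,\qquad
\eta_g^{{}^hY_k}\circ{}^{\beta_g}\eta_h^{Y_k}=\eta_{gh}^{Y_k}\,.$$
Put $\Psi=1\otimes\eta_g^{Y_h}\otimes\eta_{gh}^{Y_k}$. For $\gamma=\beta$, the left side of \eqref{aV} is
then $\omega(g,h,k)\,v_{g,hk}(1\otimes{}^gv_{h,k})\Psi$, while the morphism on the right is
$v_{gh,k}(v_{g,h}\otimes1)\Psi$. Hence $a_\beta=\omega\,a_\alpha$.

Next choose $R_g,\mu_{g,h},\Omega$ for $\gamma$ as in \eqref{twistV}. The object $Y_g\otimes R_g$ is simple
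of degree $\gamma'_g$, so the twist of $\gamma'$ is computed by the isomorphisms
$$\mu'_{g,h}=(w_{g,h}\otimes\mu_{g,h})\,(1\otimes c_{R_g,Y_h}\otimes1)\,.$$
Let $C$ be the isomorphism which braids $R_h$ past $Y_k$, and then $R_g$ past
$Y_h\otimes{}^{\gamma_h}Y_k$. By naturality of $c$ and the hexagon axioms,
\begin{align*}
\mu'_{g,hk}(1\otimes\mu'_{h,k})
&=\bigl[w_{g,hk}(1\otimes{}^{\gamma_g}w_{h,k})\otimes\mu_{g,hk}(1\otimes\mu_{h,k})\bigr]\,C\,,\\
\mu'_{gh,k}(\mu'_{g,h}\otimes1)
&=\bigl[w_{gh,k}(w_{g,h}\otimes1)\otimes\mu_{gh,k}(\mu_{g,h}\otimes1)\bigr]\,C\,.
\end{align*}
The ratio of these is $a_\gamma\Omega$. So $\tw(\gamma')=[a_\gamma]\tw(\gamma)$, and \eqref{polar} holds for
$\cV_L$. As before, the action \eqref{action} on $\cV_L^{\otimes2n}=\cV_\Lambda$ has twist $[\omega]$.
Proposition 3(a) and (c) now give Theorem 2.

\end{document}
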